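# Reciprocity for mesh patterns: a converse and a complete set of identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Reciprocity Theorem of Brändén and Claesson expands a mesh pattern in classical patterns, with coefficients given up to sign by a dual mesh pattern. We extend it to all statistics that weight occurrences by the numbers of points in their cells, and we prove a converse. An integer-valued statistic $f$ of this kind is a finite combination of mesh patterns if and only if $f$ and the expansion coefficients of $f$ and $f^2$ grow subexponentially. We also characterize combinations of mesh patterns among all permutation statistics, determine all linear identities between mesh patterns, and give an explicit basis closed under duality.

## 1. Introduction

### Known results

We identify a permutation with its plot, and a subset of a plot with the permutation it forms. Every statistic $f:\mathfrak S\to\mathbb C$ has a unique expansion $f=\sum_\sigma\lambda_f(\sigma)\sigma$ in classical patterns. Equivalently,
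$$f(\tau)=\sum_{S\subseteq\tau}\lambda_f(S).$$
The Reciprocity Theorem [BC] says that a mesh pattern $p=(\pi,R)$ satisfies
$$\lambda_p(\sigma)=(-1)^{|\sigma|-|\pi|}p^\star(\sigma),\qquad p^\star=(\pi,R^c).$$

Claesson [Cl] proved an analogue for words. Berman and Tenner [BT] expanded further statistics. Cavey, Dennin and Tenner [CDT] gave sufficient conditions for an expansion to be finite or positive. Products of classical and of vincular pattern functions are described in [Va, DV].

The problem of finding the relations between vincular pattern functions is raised in [St], the basic known relation being the "upgrading" of [BS1]. The recent preprint [BS2] studies representations of Mahonian statistics by vincular patterns; I have not compared its full text with the vincular case of Theorem C below.

To my knowledge, no converse to reciprocity was known, nor any characterization, basis or presentation of the span of mesh patterns.

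### New results

An occurrence $\omega$ of $\pi\in\mathfrak S_k$ in $\tau$ divides the plane into cells $(i,j)\in[0,k]^2$, where $i$ indexes columns. Let $\nu_\tau(\omega)$ be the matrix counting the points of $\tau\setminus\omega$ in each cell. For any complex function $\varphi$ on such matrices, put
$$\langle\pi,\varphi\rangle(\tau)=\sum_\omega\varphi(\nu_\tau(\omega)).$$
A **cell statistic** is a finite sum of such functions. Examples are mesh patterns, marked mesh patterns [Ul], the numbers of fixed points and excedances, and all sums $\sum_i g(i,\tau(i),|\tau|)$.

For a complex matrix $x$, the choice $\varphi(m)=\prod_c x_c^{m_c}$, with $0^0=1$, gives the **weighted pattern** $[\pi,x]$. Let $\mathcal M_W$ be the space of finite linear combinations of weighted patterns with all weights in $W\subseteq\mathbb C$. A mesh pattern has weight $0$ on shaded cells and $1$ elsewhere, so $\mathcal M=\mathcal M_{\{0,1\}}$ is the span of the mesh patterns.

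Call $f$ **subexponential** if $|f(\tau)|=O((1+\varepsilon)^{|\tau|})$ for every $\varepsilon>0$. Put $\zeta=\exp(\pi i/3)$ and $E=\{0,1,\zeta,\bar\zeta\}$.

**Theorem A (reciprocity and its converse).**

1. We have $\lambda_{\langle\pi,\varphi\rangle}=\langle\pi,\Delta\varphi\rangle$, where
$$\Delta\varphi(m)=\sum_{e\le m}(-1)^{|m|-|e|}\varphi(e)\prod_c\binom{m_c}{e_c}.$$
In particular $\lambda_{[\pi,x]}=[\pi,x-1]$, with $1$ subtracted from every entry.
2. For an integer-valued cell statistic $f$, the following are equivalent:
   - $f$ and $\lambda_f$ are subexponential;
   - $f$ and $\lambda_f$ are polynomially bounded;
   - $f\in\mathcal M_E$.
3. An integer-valued cell statistic $f$ lies in $\mathcal M$ if and only if $f$, $\lambda_f$ and $\lambda_{f^2}$ are subexponential.

Part 1 is elementary, and for $0/1$ weights it is the theorem of [BC]. The substance is in parts 2 and 3. They show that the integer-valued members of $\mathcal M$ form the *largest* ring of integer-valued cell statistics with subexponential values and coefficients. Section 4 shows that integrality, the restriction to cell statistics and the condition on $f^2$ are all needed.

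The converse rests on an intrinsic characterization. A **swap** is one of the $2(n-1)$ involutions of $\mathfrak S_n$ that exchange two adjacent positions or two adjacent values. Extend statistics linearly to combinations of permutations. Say that $f$ has **finite type** if, for some $k$,
$$f\big((1-s_0)\cdots(1-s_k)\tau\big)=0$$
for all $\tau$ and all pairwise disjoint swaps $s_0,\dots,s_k$ of the same kind.

For $\sigma\in\mathfrak S_r$ and $m\in\mathbb N^r$, the **inflation** $\sigma[m]$ replaces the $i$th point of $\sigma$ by an increasing run of $m_i\ge0$ points, consecutive in position and value. A function on $\mathbb N^r$ is **$W$-exponential** if it is a finite linear combination of functions
$$m\mapsto\prod_i\binom{m_i}{e_i}w_i^{m_i-e_i},\qquad e_i\in\mathbb N,\ w_i\in W.\tag{1}$$
Here a factor is zero when $m_i<e_i$.

**Theorem B (characterization).** Let $f$ be any permutation statistic.

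1. It is a cell statistic if and only if it has finite type.
2. Let $0\in W$. Then $f\in\mathcal M_W$ if and only if $f$ has finite type and $m\mapsto f(\sigma[m])$ is $W$-exponential for every $\sigma$.

Finally we give a finite form of reciprocity. Let $x,x'$ be weight matrices for $\pi\in\mathfrak S_k$ that differ only in column $i$. Form a weighted pattern $p_r$ by inserting a new point in cell $(i,r)$, with weights $x$ to its left and $x'$ to its right. The **column identity** is
$$[\pi,x]-[\pi,x']=\sum_{r=0}^k(x_{ir}-x'_{ir})\,p_r.\tag{2}$$
**Row identities** are defined symmetrically.

Changing the columns one at a time to all ones writes $[\pi,x]$ as $\pi$ plus patterns of length $k+1$. Iterating gives the classical expansion in the limit. We show that these identities also generate every linear relation.

**Theorem C (all identities).** Let $\mathcal X$ be a set of complex matrices closed under deleting and duplicating rows and columns. Consider the weighted patterns of length at most $k$ with matrix in $\mathcal X$.

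1. The *standard* ones, defined in Section 5, form a basis of their span.
2. Every linear relation among them is a linear combination of row and column identities among them.

This covers mesh patterns (all $0/1$ matrices), bivincular patterns ($0/1$ matrices of rank at most one) and vincular patterns ($0/1$ matrices with constant columns). For vincular patterns, with shaded boundary columns allowed as in [BC], the column identities suffice. These are the upgrading relations.

## 2. Preliminaries

Identify a function $\varphi$ on $\mathbb N^r$ with the linear functional $z^m\mapsto\varphi(m)$ on $\mathbb C[z_1,\dots,z_r]$. Then $\Delta\varphi(m)=\varphi((z-1)^m)$.

The functions (1) are the Taylor coefficient functionals at points of $W^r$, so they are linearly independent. By the Chinese remainder theorem, $\varphi$ is $W$-exponential if and only if it kills an ideal $(Q(z_1),\dots,Q(z_r))$, where $Q\ne0$ has all its roots in $W$.

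**Proof of Theorem A(1).** Expanding $z^m$ in powers of $z-1$ gives
$$\varphi(\nu_\tau(\omega))=\sum_{\omega\subseteq S\subseteq\tau}\Delta\varphi(\nu_S(\omega)).$$
Summing over $\omega$ gives $\langle\pi,\varphi\rangle(\tau)=\sum_{S\subseteq\tau}\langle\pi,\Delta\varphi\rangle(S)$. ∎

**Proof of (2).** Fix an occurrence of $\pi$ and list the points in column $i$ from left to right. Let $a_j$ and $b_j$ be their weights under $x$ and $x'$. Now use
$$\prod_j a_j-\prod_j b_j=\sum_j\Big(\prod_{l<j}a_l\Big)(a_j-b_j)\Big(\prod_{l>j}b_l\Big).\qquad∎$$

Define $\sigma[P_1,\dots,P_r]$ for polynomials $P_i$ by multilinearity, letting $z^m$ stand for a run of length $m$. The divided difference $P[w_0,\dots,w_e]$ is the linear functional of $P$ given by
$$z^m\mapsto\sum_{m_0+\dots+m_e=m-e}w_0^{m_0}\cdots w_e^{m_e}.$$
It kills all multiples of $\prod_j(z-w_j)$.

**Lemma 1.** We have
$$[\pi,x]\big(\sigma[P_1,\dots,P_r]\big)=\sum_{e:\ \sigma[e]=\pi}\ \prod_iP_i[w_{i0},\dots,w_{ie_i}],\tag{3}$$
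where the $w_{ij}$ are entries of $x$ determined by $\sigma$ and $e$. Hence members of $\mathcal M_W$ are $W$-exponential on inflations.

*Proof.* Classify occurrences in $\sigma[m]$ by the number $e_i$ of points selected from run $i$. The unselected points of that run that follow exactly $j$ of its selected points all lie in one cell. Let $w_{ij}$ be the weight of this cell. ∎

**Lemma 2.** If $\varphi$ is $W$-exponential, then $\langle\pi,\varphi\rangle\in\mathcal M_W$. Also, $\mathcal M$ is closed under products.

*Proof.* The function (1) selects $e_c$ further points in each cell $c$ and gives weight $w_c$ to the rest. Classify by the pattern of the enlarged occurrence and the location of $\omega$ in it. Each class contributes one weighted pattern.

For a product of two mesh patterns, classify pairs of occurrences by the pattern of their union and their locations in it. Each class contributes zero or one mesh pattern. ∎

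## 3. Proof of Theorem B

### Necessity

On $\mathfrak S_n$, write $\langle\pi,\varphi\rangle$ as a sum over sets of $|\pi|$ positions. Each summand is invariant under any position swap that avoids its set. Among more than $|\pi|$ disjoint swaps there is such a swap. The same argument applies to values, so cell statistics have finite type. Lemma 1 gives the other condition in part 2.

### A basis adapted to all swaps

Let $n\ge1$. For a swap $s$ and a set $D$ of swaps, put
$$A_s=\{v\in\mathbb C\mathfrak S_n:sv=-v\}=(1-s)\mathbb C\mathfrak S_n,\qquad A_D=\bigcap_{s\in D}A_s,$$
with $A_\emptyset=\mathbb C\mathfrak S_n$.

View each swap as a vertical or horizontal cut of the plot. If $D$ has $a$ vertical and $b$ horizontal cuts, it has *shape* $(a,b)$. Let $\mu_D(\tau)=z^m$, where the matrix $m$ counts the points of $\tau$ in the resulting $(a+1)(b+1)$ boxes. Extend $\mu_D$ linearly. The row and column sums of $m$ determine $n$ and $D$.

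The fibres of $\mu_D$ on $\mathfrak S_n$ are the orbits of the group generated by the swaps outside $D$. This is the usual description of double cosets of Young subgroups. Hence
$$\ker\mu_D=\sum_{s\notin D}A_s.\tag{4}$$

The next lemma is a two-sided form of an idea of Solomon [So]; compare also [Pe].

**Lemma 3.** $A_D\cap\ker\mu_D=\sum_{s\notin D}A_{D\cup\{s\}}$.

*Proof.* By (4), it suffices to find a basis of $\mathbb C\mathfrak S_n$ that contains a basis of every $A_s$.

For $w\in\mathfrak S_n$, let $G$ and $G'$ be the Young subgroups generated by the value swaps and the position swaps that decrease the inversion number of $w$. Put
$$T_w=\sum_{u\in G,\ v\in G'}\operatorname{sgn}(u)\operatorname{sgn}(v)\,uwv.$$
The permutation $w$ is the unique element of $GwG'$ with the most inversions. Its coefficient in $T_w$ is positive, since $uwv=w$ forces $\operatorname{sgn}(u)\operatorname{sgn}(v)=1$. By triangularity the $T_w$ form a basis.

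We have $T_w\in A_s$ whenever $s$ decreases the inversion number of $w$. This holds for $n!/2=\dim A_s$ permutations $w$. ∎

Let $\psi$ be a function on $\mathbb N^{[0,a]\times[0,b]}$ that vanishes on matrices with a zero row or column. Put
$$G_\psi(\tau)=\sum_{D\text{ of shape }(a,b)}\psi(\mu_D\tau).$$

**Lemma 4.** $G_\psi$ is a cell statistic. If $\psi$ is $W$-exponential, then $G_\psi\in\mathcal M_W$.

*Proof.* Encode each vertical cut by the point immediately to its left, and each horizontal cut by the point immediately below it. The sum then runs over pairs $(A,B)$ of subsets of $\tau$ of sizes $a$ and $b$. Pairs that encode a cut beyond the last position or value contribute zero.

Classify by the pattern of $\omega=A\cup B$ and the locations of $A$ and $B$ in it. Within a class, each box count is a constant plus the sum of the entries of $\nu_\tau(\omega)$ over the cells in that box. This substitution preserves being $W$-exponential, by the ideal criterion. Apply Lemma 2. ∎

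### Sufficiency

Say that $f$ has *order at most $d$* if it kills $A_D$ whenever $n\ge1$ and $|D|>d$.

Finite type with parameter $k$ implies order at most $4k$. Indeed, a set $D$ of more than $4k$ swaps contains $k+1$ disjoint swaps $s_i$ of one kind, and $\prod_i(1-s_i)$ acts on $A_D$ as $2^{k+1}$.

We induct on $d$. If $d=-1$, then $f$ is supported on the empty permutation, so it is a multiple of $[\emptyset,0]$.

Let $d\ge0$. A vertical or horizontal strip cut out by $D$ is *thin* if it has width one, and *thick* otherwise. The *type* of $D$ records its shape and which strips are thin. There are finitely many types $\theta$ with $|D|=d$. For each, put
$$K_\theta=\bigoplus_{(n,D)\text{ of type }\theta}\mu_D(A_D).$$
By Lemma 3, the rule $\varphi_\theta(\mu_Dv)=f(v)$, for $v\in A_D$, defines a linear functional on $K_\theta$.

Let $\psi_\theta$ be any extension of $\varphi_\theta$ that is supported on matrices of type $\theta$. By (4), $\mu_{D'}$ kills $A_D$ unless $D\subseteq D'$. Therefore $f-\sum_\theta G_{\psi_\theta}$ has order at most $d-1$. With Lemma 4, this proves part 1.

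For part 2 it suffices to choose $\psi_\theta$ to be $W$-exponential. Then $G_{\psi_\theta}\in\mathcal M_W$, and by Lemma 1 the difference again satisfies the inflation hypothesis.

Call a box thick if both its strips are thick, and let $R=\mathbb C[z_c:c\text{ thick}]$. Let $F$ be the span of the monomials of degree exactly one in each thin strip. Then $F$ is a finitely generated $R$-module containing $K_\theta$.

Given $(n,D)$ of type $\theta$, choose an internal gap in each thick strip. For each thick box $c$, insert a new point where its two gaps cross, ordering points that share a gap in a fixed way. Inflate this point to a run of length $m_c$. This defines a map $\iota_m:\mathfrak S_n\to\mathfrak S_{n+|m|}$, and $D$ becomes a set $D'$ of the same type.

Nothing is inserted at a cut of $D$, so $\iota_m$ intertwines the swaps in $D$ with those in $D'$. Thus, for $v\in A_D$,
$$\iota_mv\in A_{D'},\qquad \mu_{D'}(\iota_mv)=z^m\mu_Dv,\qquad \varphi_\theta(z^m\mu_Dv)=f(\iota_mv).$$
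So $K_\theta$ is an $R$-submodule of $F$, and it is generated by finitely many elements $\mu_Dv$.

For each generator, $m\mapsto f(\iota_mv)$ is $W$-exponential by hypothesis. Hence $\varphi_\theta$ kills $\mathfrak aK_\theta$, where $\mathfrak a=(Q(z_c):c\text{ thick})$ for some $Q\neq0$ with all roots in $W$.

The Artin–Rees lemma gives $N$ with $K_\theta\cap\mathfrak a^NF\subseteq\mathfrak aK_\theta$. So $\varphi_\theta$ extends to a functional on $F$ that kills $\mathfrak a^NF$. Let $\psi_\theta$ agree with this extension on monomials of type $\theta$ and vanish on all other monomials.

For thick $c$, the functional $\psi_\theta$ kills all multiples of $z_c^2Q(z_c)^N$, because increasing an exponent that is already at least two does not change the type. For other $c$, it kills all multiples of $z_c^2$. Since $0\in W$, it is $W$-exponential. ∎

## 4. The converse to reciprocity

In this section $Q(z)=z(1-z)(1-z+z^2)$. Its set of roots is $E$, and $Q(1-z)=Q(z)$.

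**Lemma 5.** Suppose that $\varphi:\mathbb N^r\to\mathbb Z$ satisfies
$$|\varphi(z^m)|,\ |\varphi((1-z)^m)|\le C_\varepsilon(1+\varepsilon)^{|m|}$$
for every $\varepsilon>0$. Then $\varphi$ is $E$-exponential.

The case $r=1$ uses Pólya's classical method for power series with integer coefficients. Period six also appears in a related one-variable result of Wójcik [Wo].

*Proof.* **One variable.** The series
$$\sum_m\varphi(z^m)u^{-m-1}\qquad\text{and}\qquad\sum_m\varphi((z-1)^m)(u-1)^{-m-1}$$
converge for $|u|>1$ and $|u-1|>1$ respectively. They agree near infinity, and hence on the connected intersection of these regions. So they define an analytic function $G$ outside the lens $\Lambda=\{|u|\le1,\ |u-1|\le1\}$. For any polynomial $P$ and any simple contour around $\Lambda$,
$$\varphi(P)=\frac1{2\pi i}\oint P(u)G(u)\,du.$$

If $|u|=1$ and $s=|1-u|\le1$, then $|Q(u)|=s(1-s^2)<1/2$. By symmetry $|Q|<1/2$ on all of $\partial\Lambda$, and hence on a nearby contour. For $0\le e\le3$, the integers $\varphi(z^eQ^i)$ therefore tend to zero, so they vanish for large $i$. Thus $\varphi$ kills an ideal $(Q^N)$.

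**Several variables.** The polynomials $B=\prod_cz_c^{e_c}Q(z_c)^{i_c}$ with $0\le e_c\le3$ form a basis. It suffices to bound $\max_ci_c$ when $\varphi(B)\ne0$.

Assume that $i_1$ is largest, and let $B'$ be the product of the factors with $c\ge2$. The functional $\psi(P)=\varphi(P(z_1)B')$ satisfies the one-variable hypotheses. So there is a largest $\delta$ such that $\psi$ does not kill the ideal $(Q^\delta)$, and $\delta\ge i_1$.

The polynomials $Q_\xi=Q/(z-\xi)$, for $\xi\in E$, span the polynomials of degree at most three. Hence $\psi(Q^\delta Q_\xi)\ne0$ for some $\xi$. This number lies in $\mathbb Z[\zeta]$, so its modulus is at least one.

Use the variables $t_c=z_c$ if $\xi\ne0$, and $t_c=1-z_c$ if $\xi=0$. For a positive integer $L$, put $U=t_1(t_1^{6L}-1)$. Then $Q(z_1)$ divides $U$, and
$$|(U/Q)(\xi)|=6L/|Q'(\xi)|\ge L.$$
Since $\psi$ kills $(Q^{\delta+1})$, we have $\psi(HQ^\delta Q_\xi)=H(\xi)\psi(Q^\delta Q_\xi)$ for every polynomial $H$. Taking $H=(U/Q)^\delta$ gives
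$$|\varphi(U^\delta Q_\xi(z_1)B')|\ge L^\delta.$$

In the variables $t$, this polynomial has degree at most $(6L+4r)(\delta+1)$. The moduli of its coefficients sum to at most $K^{\delta+1}$, for an integer $K$ depending only on $r$. Choose $L=4K$, and then $\varepsilon$ with $(1+\varepsilon)^{6L+4r}\le2$. The growth hypothesis gives
$$(4K)^\delta\le C_\varepsilon(2K)^{\delta+1}.$$
So $2^\delta\le2KC_\varepsilon$, a bound independent of $B$. ∎

**Proof of Theorem A(2).** Suppose that $f$ and $\lambda_f$ are subexponential. Fix $\sigma$ and put $\varphi(m)=f(\sigma[m])$. Since
$$f(\sigma[m])=\sum_{e\le m}\lambda_f(\sigma[e])\prod_i\binom{m_i}{e_i},$$
we have $\Delta\varphi(m)=\lambda_f(\sigma[m])$. By Lemma 5, $\varphi$ is $E$-exponential. Theorem B gives $f\in\mathcal M_E$.

Every $w\in E$ satisfies $|w|\le1$ and $|w-1|\le1$. So, by part 1, $f\in\mathcal M_E$ implies that $f$ and $\lambda_f$ are polynomially bounded. The remaining implication is trivial. ∎

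**Proof of Theorem A(3).** If $f\in\mathcal M$, then $f^2\in\mathcal M$ by Lemma 2, and part 2 gives the bounds.

Conversely, assume the bounds. As above, both $\varphi(m)=f(\sigma[m])$ and its square are $E$-exponential. Fix all variables but one. For large values $m$ of that variable, $\varphi$ has the form
$$P_0(m)+P_+(m)\zeta^m+P_-(m)\zeta^{-m}$$
with polynomials $P_0,P_\pm$. In its square, the coefficient of $\zeta^{\pm2m}$ is $P_\pm^2$. Since $\zeta^{\pm2}\notin E$, we get $P_\pm=0$.

This holds for each variable and all values of the others. By the independence of the functions (1), $\varphi$ is $\{0,1\}$-exponential. Theorem B gives $f\in\mathcal M$. ∎

### Sharpness

The statistic $2^{-|\tau|}$ shows that integrality is needed. The statistic $\zeta^{|\tau|}+\bar\zeta^{|\tau|}$ shows that the condition on $f^2$ is needed.

The restriction to cell statistics is also needed. For $\tau\in\mathfrak S_n$, let
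$$f(\tau)=(-1)^{\#\{i:\ \tau(i)<\tau(n)<\tau(i+1)\}},$$
so that $f^2=1$. For $n\ge1$ we have $f(\tau)=(0,1)M_1\cdots M_{n-1}(1,1)^T$, where
$$M_i=A=\begin{pmatrix}1&0\\1&0\end{pmatrix}\text{ if }\tau(i)<\tau(n),\qquad M_i=B=\begin{pmatrix}0&-1\\0&1\end{pmatrix}\text{ otherwise.}$$

Products of $A$ and $B$ have entries in $\{0,\pm1\}$. So do products of $I-A$ and $I-B$, since these are the adjugates of $A$ and $B$. Grouping the sum $\lambda_f(\tau)=\sum_S(-1)^{n-|S|}f(S)$ by the last point of $S$ gives $|\lambda_f(\tau)|\le2n+1$.

On the other hand, $(AB-BA)^2=2I$. So an alternating sum of $f$ over $2k$ disjoint swaps can equal $2^k$, and $f$ does not have finite type.

## 5. Standard patterns

Call a grid line of a weighted pattern **visible** if the two columns, or rows, of weights beside it differ. Erasing the invisible lines gives the **reduced matrix** $X=(X_{ij})$, with $a$ vertical and $b$ horizontal lines. Number these lines $1,\dots,a$ and $1,\dots,b$. From now on, strips are the regions between consecutive parallel visible lines, including the outer regions.

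Put $d_{ir}=X_{i-1,r}-X_{i,r}$. The **home** of vertical line $i$ is the lowest horizontal strip $r$ with $d_{ir}\ne0$. Homes of horizontal lines are defined symmetrically.

A point of the pattern is a **V-point** if only its vertical line is visible, an **H-point** if only its horizontal line is visible, and **free** if neither is visible.

Each horizontal strip has a **word**: read the points in its interior from bottom to top, writing $0$ for a free point and $i$ for a V-point on line $i$. Words of vertical strips are defined symmetrically, using H-points. Cut each word into **blocks** by cutting before every letter that is less than or equal to all earlier letters.

A V-point or H-point is **bad** if it lies in the home of its line and forms a block by itself. A weighted pattern is **standard** if it has no bad point.

For patterns of fixed length and reduced matrix, define the **rank** to be the following list: the number of V-points and H-points at home, followed by the words of the strips in a fixed order. Words and ranks are compared lexicographically. The triangularity arguments below adapt the theory of Lyndon words and their Lie bracketings [Re].

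**Lemma 6.** Row and column identities reduce every weighted pattern to a combination of standard ones. The reduction never increases length, and it uses only matrices obtained by deleting and duplicating rows and columns.

*Proof.* By symmetry, suppose that $p$ has a bad V-point on line $i$. Delete this point and merge the two equal rows beside it. Keeping only the column to its left, or only the column to its right, gives two shorter patterns.

By (2), their difference is a sum over all vertical placements of the point. A placement in strip $r$ has coefficient $d_{ir}$, so the coefficient of $p$ is nonzero. All these placements have the same length and reduced matrix as $p$.

A placement in another strip has fewer points at home, and so has lower rank. Within the home strip, a letter $i$ forming a block by itself stands just before the first smaller letter, or at the end if there is none. This is the unique lexicographically largest way to insert $i$. So all other placements have lower rank. Induct on length and then on rank. ∎

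For mesh patterns the coefficient of $p$ is $\pm1$, so the reduction has integer coefficients. Vincular patterns have no H-points, so only column identities are used for them.

## 6. Independence of standard patterns

By Lemma 6, both parts of Theorem C follow once we show that the standard weighted patterns are linearly independent.

Suppose that $f=\sum c_pp$ is a nontrivial finite combination of standard patterns that vanishes identically. Let $W$ be its finite set of weights. Among the patterns with $c_p\ne0$, choose a reduced matrix $X$ with the largest number $a+b$ of lines. Let $k$ be the largest length occurring with $X$. Let $\mathcal P$ be the set of all weighted patterns of length $k$ with reduced matrix $X$, and put $c_p=0$ for those not occurring in $f$.

### Step 1: a generating function

Let $\Omega=[0,1]^2$. Let $h$ be a continuous map from $\Omega$ to the polynomials in $z$ of degree at most $|W|$. Put
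$$Z(h)=\sum_{n\ge0}\frac1{n!}\int_{\Omega^n}f\big(\sigma_y[h(y_1),\dots,h(y_n)]\big)\,dy.$$
Here $\sigma_y$ is the permutation formed by the points $y_1,\dots,y_n$, and the point $y_i$ is inflated by $h(y_i)$. Since $f=0$, we have $Z(h)=0$.

For a step function $g:\Omega\to W$, put
$$\Phi_h(g)=\int_\Omega h(y)\big(g(y)\big)\,dy.$$
For a reduced matrix $Y$, let $\Sigma_Y$ be the product of two closed simplices that parametrizes weakly increasing positions of its lines in $\Omega$. For $\xi\in\Sigma_Y$, let $Y_\xi$ be the corresponding step function.

Apply (3) to each pattern $[\pi,x]$ of $f$, and separate the $r$ points with $e_i>0$ from the rest. The $r$ points determine a step function $g$, whose matrix is obtained from $x$ by deleting the rows and columns internal to the runs. Every other point $y$ contributes the factor $h(y)(g(y))$. Summing over the number of those points gives $\exp\Phi_h(g)$, and all the series converge absolutely.

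Now integrate out the coordinates of the invisible lines of $g$. For $T>0$, this writes $Z(Th)$ as a finite sum of terms
$$T^r\int_{\Sigma_Y}B_h(\xi)\exp\big(T\Phi_h(Y_\xi)\big)\,d\xi,\tag{5}$$
with $B_h$ continuous and independent of $T$.

Deleting rows and columns either preserves the reduced matrix or lowers its number of lines. So every $Y$ in (5) has at most $a+b$ lines, and $Y=X$ arises only from patterns with reduced matrix $X$. The terms with $Y=X$ have $r\le k$, with equality only for $p\in\mathcal P$ and $e=(1,\dots,1)$.

Fix an interior point $\xi_0=(s_1,\dots,s_a,t_1,\dots,t_b)$ of $\Sigma_X$. The sum of $B_h(\xi_0)$ over the terms with $Y=X$ and $r=k$ is
$$J(h)=\sum_{p\in\mathcal P}c_p\int\prod_{i=1}^kh(y_i)[w_{i0},w_{i1}].$$
The integral runs over the placements of the points of $p$ with visible lines at $\xi_0$, using Lebesgue measure in the other $2k-a-b$ coordinates. Thus $J$ is a homogeneous polynomial of degree $k$ in $h$.

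### Step 2: isolating $J$

We claim that
$$J(h)=0\quad\text{for every smooth }h\text{ with }\nabla_\xi\Phi_h(X_\xi)\big|_{\xi_0}=0.\tag{6}$$

Let $\ell_w$, for $w\in W$, be the Lagrange interpolation polynomials of $W$. Let $H$ be the real span of these and $\prod_{w\in W}(z-w)$. This is a real form of the space of polynomials of degree at most $|W|$, and $\Phi_h$ is real for $H$-valued $h$. So the space of functions in (6) is the complexification of its $H$-valued part. Since $J$ is a polynomial, it suffices to treat $H$-valued $h$.

Put $g_0=X_{\xi_0}$ and $\kappa(u,v)=\prod_i|u-s_i|\prod_j|v-t_j|$. Define
$$h_0(y)=-\kappa(y)\big(1-\ell_{g_0(y)}\big).$$
This function is $H$-valued, and it is continuous because $\kappa$ vanishes on the lines. Moreover
$$\Phi_{h_0}(g)=-\int_{\{g\ne g_0\}}\kappa.$$

A step function determines its reduced matrix and the positions of its visible lines. By the maximality of $a+b$, we get $\Phi_{h_0}(Y_\xi)<0$ in every term (5), unless $Y=X$ and $\xi=\xi_0$.

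Every line of $X$ is visible, and $\kappa$ vanishes to first order along it away from the crossings. Hence
$$\Phi_{h_0}(X_{\xi_0+\eta})=-\sum_l\alpha_l\eta_l^2+O(|\eta|^3),\qquad\text{with all }\alpha_l>0.$$
By compactness, $\Phi_{h_0}(X_\xi)\le-c|\xi-\xi_0|^2$ on $\Sigma_X$, for some $c>0$.

Let $h$ be $H$-valued and as in (6). Then $\Phi_h(X_\xi)$ is smooth in $\xi$, and $\Phi_h(X_\xi)-\Phi_h(g_0)=O(|\xi-\xi_0|^2)$. So for small real $\varepsilon$, the function $h_\varepsilon=h_0+\varepsilon h$ has two properties:

- $\Phi_{h_\varepsilon}(X_\xi)-\Phi_{h_\varepsilon}(g_0)$ is at most $-\frac c2|\xi-\xi_0|^2$, and it has a negative definite quadratic expansion at $\xi_0$.
- For each $Y\ne X$ in (5), $\max_\xi\Phi_{h_\varepsilon}(Y_\xi)<\Phi_{h_\varepsilon}(g_0)$.

Apply Laplace's method: in the terms with $Y=X$, substitute $\xi=\xi_0+\eta/\sqrt T$ and use dominated convergence. The other terms are exponentially smaller. As $T\to\infty$,
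$$0=Z(Th_\varepsilon)=T^{k-(a+b)/2}\,e^{T\Phi_{h_\varepsilon}(g_0)}\big(C\,J(h_\varepsilon)+o(1)\big),\qquad C>0.$$
So $J(h_0+\varepsilon h)=0$ for all small $\varepsilon$. The coefficient of $\varepsilon^k$ is $J(h)$, which proves (6).

### Step 3: test functions

Take $h(y)=m(y)z$, with $m:\Omega\to\mathbb C$ smooth. Then $h(y)[w,w']=m(y)$. The gradient condition in (6) becomes
$$\sum_rd_{ir}\int_{\text{strip }r}m(s_i,v)\,dv=0\qquad(1\le i\le a),\tag{7}$$
together with the symmetric conditions for horizontal lines. Call such $m$ *admissible*. Polarizing (6) shows that, for admissible $m_1,\dots,m_k$,
$$\sum_{p\in\mathcal P}c_p\sum_{\rho\in\mathfrak S_k}\int\prod_im_{\rho(i)}(y_i)=0.\tag{8}$$

Given finitely many locations $y=(u_0,v_0)$, define bumps $b_y(u,v)=\beta(u)\beta'(v)$. The factors are smooth and supported in tiny intervals around $u_0$ and $v_0$. They are normalized as follows.

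- If the coordinate is not that of a visible line, the factor has integral one.
- Otherwise the factor has value one on the line and integral zero on each side of it.

For $m=b_y$, the left side of (7) equals $d_{ir}$ if $y$ lies on line $i$ in the interior of strip $r$. It is zero for every other location, including crossings.

Suppose that $k$ locations form a pattern $p\in\mathcal P$ with visible lines at $\xi_0$. Then the left side of (8), evaluated on their bumps, equals $c_p$. Indeed, each visible line meets exactly one bump, so the integration point on that line must be assigned to that bump. The supports then force the pattern and the assignment, and the normalizations make the integral one.

### Step 4: triangularity

Choose $p_0\in\mathcal P$ of maximal rank with $c_{p_0}\ne0$. It is standard. Draw it in the interior of $\Omega$ with its visible lines at $\xi_0$.

To each point $y$ that is free or lies at a crossing, assign the function $b_y$. To each V-point $y$, assign $b_y-\gamma b_{y'}$, where $y'$ is a second location on the same vertical line, chosen as follows.

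- Suppose that $y$ is a block by itself, on line $i$ in strip $r$. Since $p_0$ is standard, $r$ is not the home $r_0$. Put $y'$ near the top of strip $r_0$, and take $\gamma=d_{ir}/d_{ir_0}$.
- In a block $q_0q_1\cdots q_l$ with $l\ge1$, take $\gamma=1$. Place the second locations so that the heights are
$$q_l'<\dots<q_1'<q_0<q_1<\dots<q_l<q_0',$$
within the strip and with no other location in between. Omit $q_0'$ if $q_0$ is free. The points $q_1,\dots,q_l$ are V-points, since their letters exceed that of $q_0$.

Treat H-points symmetrically, keeping all coordinates off the visible lines distinct. All $k$ functions are admissible, so (8) applies. Expand it according to the location chosen for each point.

If a point of a one-letter block takes its second location, the number of points at home increases, because no point leaves its home. The resulting pattern has higher rank than $p_0$.

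Now consider the remaining terms, and a block $q_0\cdots q_l$ with $l\ge1$. The terms using $q_0'$ cancel in pairs, since $q_1$ and $q_1'$ then give the same pattern with opposite signs. The other terms replace the block by the iterated commutator
$$[\cdots[[q_0,q_1],q_2],\dots,q_l].$$
This is the word $q_0q_1\cdots q_l$ plus signed words that begin with a larger letter.

Thus (8) says that $c_{p_0}$ plus a combination of coefficients of patterns of higher rank is zero. Those coefficients vanish, so $c_{p_0}=0$. This contradiction proves Theorem C. ∎

## 7. Consequences

**A self-dual basis.** The map $x\mapsto1-x$ preserves visible lines and homes. So the basis of standard mesh patterns is closed under the duality $p\mapsto p^\star$ of the Reciprocity Theorem.

**Deciding identities and finiteness.** The reduction in Lemma 6 decides whether two combinations of mesh patterns define the same statistic. Classical patterns are standard, so it also decides whether such a combination has a finite classical expansion, the property studied in [CDT]. If a combination of mesh patterns of length at most $k$ has a finite classical expansion, that expansion uses only patterns of length at most $k$.

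**Dimensions.** The number of standard patterns of length $k$ with a given reduced matrix, having $a$ vertical and $b$ horizontal lines, is
$$\sum_{i+j\le k}(-1)^{i+j}\binom ai\binom bj\binom{k-j}a\binom{k-i}b(k-i-j)!.$$

To see this, require $i$ given vertical lines and $j$ given horizontal lines to carry bad points. Delete those points and keep the lines; the points can be reinserted uniquely. There are $\binom{k-j}a\binom{k-i}b$ ways to interleave the remaining coordinates with the lines, and $(k-i-j)!$ ways to match them into points. Inclusion–exclusion gives the formula.

Summing over reduced matrices gives the following numbers of basis elements.

| Length | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| Standard mesh patterns | 2 | 12 | 846 | 352600 |
| Standard vincular patterns | 2 | 2 | 10 | 58 |

For example, the $1042$ mesh patterns of length at most two span a space of dimension $860$.
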